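\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\G}{\mathbf{G}}
\renewcommand{\H}{\mathbf{H}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\spn}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{Reducts of classical geometries over finite fields}
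\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a vector space of countably infinite dimension over a finite field, with a nondegenerate symplectic, quadratic or hermitian form, and let $\Omega$ be a union of orbits of the isometry group on the projective space of $V$. We list all closed subgroups of $\Sym(\Omega)$ which contain the permutations induced by isometries. Equivalently, we list all first-order reducts of the corresponding geometry. Their number is finite for every field and every form. In particular, the automorphism group of an orthogonal or unitary polar space of this kind is maximal among the proper closed subgroups of the symmetric group on its points. The proof uses neither Ramsey theory nor the classification of finite simple groups.
\end{abstract}

\keywords{Reducts; closed permutation groups; polar spaces; classical groups}
\subjclass[2020]{20B27; 03C35; 20B35; 51A50}

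\maketitle

\section*{Introduction}

Given a permutation group on a countable set, which closed permutation groups contain it? For the automorphism group of an $\omega$-categorical structure, these groups correspond to the reducts of the structure up to first-order interdefinability. The answer is known for the rational order \cite{Cameron}, the random graph \cite{Thomas}, the random partial order \cite{PPPPS} and a number of other structures. Thomas \cite{Thomas} conjectured that the list is finite for every structure which is homogeneous in a finite relational language. The basic $\omega$-categorical structures outside that class are the infinite-dimensional linear geometries over finite fields. Finiteness is a delicate matter for them: an $\F_2$-vector space with one distinguished nonzero vector already has infinitely many reducts \cite{BCS}.

For a projective space without a form, the problem is solved. A closed group containing $\PGL(V)$ either consists of collineations or is the whole symmetric group \cite{BR}; see \cite{KM} for finite spaces and \cite{KS} for related results. The reducts of the vector space itself are determined in \cite{BKS} over $\F_2$ and in \cite{BPSS} over the other prime fields. The symplectic space over $\F_2$ is considered in \cite{BKS2}.

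Spaces with a symplectic, quadratic or hermitian form are among the building blocks of smoothly approximable structures \cite{KLM,CH}. Cherlin and Hrushovski \cite{CH} prove a coordinatization theorem for the reducts of such structures, but do not enumerate the reducts of a given geometry. For finite classical groups, the analogous inclusions between primitive groups are part of \cite{LPS}. These works rest on the classification of finite simple groups.

In this paper we determine the reducts of all symplectic, orthogonal and unitary projective geometries of countable dimension, over every finite field. The answer is Theorem \ref{T1}, and the list is always finite. We work with projective points throughout; the action on vectors, which involves finite covers, is not treated.

The usual tool for classifying reducts is the method of canonical functions \cite{BP}. It requires an $\omega$-categorical Ramsey expansion, and we know of none for these geometries. We study instead the matroid given by algebraic closure in the reduct, as is done for strongly minimal sets in \cite{CHL,Zilber}. A counting argument (Lemma \ref{L-key}) shows that the reduct retains nothing of the form at the points which lie in no circuit. On the other hand, a single circuit produces a large supply of parallelograms, and these force every element of the group to be affine.

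\section{Statement of main results}

\subsection{Classical spaces}
Let $F$ be a field with $q=p^e$ elements and let $V$ be an $F$-vector space of dimension $\aleph_0$. We distinguish three \emph{types}:
\begin{itemize}
\item[(S)] $V$ carries a nondegenerate alternating form $\beta$, and $Q=0$;
\item[(O)] $V$ carries a quadratic form $Q$ whose polar form $\beta$ is nondegenerate;
\item[(U)] $q$ is a square, $V$ carries a nondegenerate hermitian form $\beta$, linear in the first variable, and $Q(x)=\beta(x,x)$.
\end{itemize}
The set $K:=Q(V)$ is $\{0\}$, $F$ or $\F_{\sqrt q}$, respectively. Put $\nu(\lambda)=\lambda\bar\lambda$ in type (U) and $\nu(\lambda)=\lambda^2$ otherwise, so that $Q(\lambda x)=\nu(\lambda)Q(x)$. A vector $x$ is \emph{singular} if $Q(x)=0$.

A \emph{semisimilitude} is a $\sigma$-semilinear bijection $T$ of $V$, with $\sigma\in\mathrm{Aut}(F)$, such that
\[
\beta(Tx,Ty)=k\,\sigma(\beta(x,y)),\qquad Q(Tx)=k\,\sigma(Q(x))
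\]
for some $k\in F^*$. The semisimilitudes form a group $\Gamma$. The isometry group $\H$, given by $k=1$ and $\sigma=\mathrm{id}$, is normal of finite index in $\Gamma$.

Let $\P$ be the set of \emph{points} $[x]=Fx$, $x\neq0$. Two points $[x],[y]$ are $\H$-conjugate if and only if $Q(y)\in\nu(F^*)Q(x)$. Thus $\H$ has at most three orbits on $\P$. If $\Omega\subset\P$ is a nonempty union of orbits, we write $\H^\Omega$ for the image of $\H$ in $\Sym(\Omega)$. Symmetric groups carry the topology of pointwise convergence.

\subsection{Marked partitions}
In type (O) with $q=2$, we identify points with nonzero vectors. We denote by $\Aff(Q)$ the group of affine bijections $\alpha$ of $V$ with $Q\circ\alpha=Q$. It acts on the set of nonsingular points.

\begin{table}[h]
{\small
\begin{tabular}{|c|l|c|l|}
\hline
mark & condition on the part $\Theta$ & group & allowed maps\\
\hline\hline
(a) & none & $\Sym(\Theta)$ & all bijections\\ \hline
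(b) & none & $\H^\Theta$ & semisimilitudes\\ \hline
(c) & $\Theta=\P$ & $\PGL(V)$ & semilinear bijections\\ \hline
(d) & $\Theta=\P$, type (O), $p=2$ & $\PSp(V,\beta)$ & semisimilitudes of $\beta$ alone\\ \hline
(e) & $\Theta=Q^{-1}(1)$, type (O), $q=2$ & $\Aff(Q)$ & elements of $\Aff(Q)$\\ \hline
\end{tabular}}
\medskip
\caption{The possible marks of a part.}
\label{table1}
\end{table}

\begin{definition}
A \emph{marked partition} $\D$ of $\Omega$ is a partition into unions of $\H$-orbits, with a mark from Table \ref{table1} attached to each part. Let $\M(\D)\subset\Sym(\Omega)$ be the direct product of the groups attached to the parts. Let $\widehat\M(\D)$ be the group of permutations which send each part onto a part with the same mark, by means of an allowed map. Different maps may be used on different parts.
\end{definition}

The group $\M(\D)$ contains $\H^\Omega$, and it is normal of finite index in $\widehat\M(\D)$.

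\subsection{Main results}
Fix a nonempty union $\Omega$ of $\H$-orbits in $\P$.

\begin{problem}
Find all closed subgroups of $\Sym(\Omega)$ which contain $\H^\Omega$.
\end{problem}

\begin{theorem}
\label{T1}
A subgroup $\G\subset\Sym(\Omega)$ is closed and contains $\H^\Omega$ if and only if
\[
\M(\D)\subset\G\subset\widehat\M(\D)
\]
for some marked partition $\D$ of $\Omega$. Moreover, $\D$ is determined by $\G$.
\end{theorem}

Regard $\Omega$ as a structure whose relations are the $\H$-orbits on tuples. It is $\omega$-categorical by Witt's theorem.

\begin{corollary}
\label{C1}
The structure $\Omega$ has finitely many reducts up to first-order interdefinability.
\end{corollary}

The most familiar case is the polar space of $V$.

\begin{corollary}
\label{C2}
Let $\Omega$ be the set of singular points. The proper closed subgroups of $\Sym(\Omega)$ containing $\H^\Omega$ are the groups between $\H^\Omega$ and $\Gamma^\Omega$ and, in type {\rm (S)}, the groups between $\PGL(V)$ and $\PGaL(V)$. In particular, in types {\rm (O)} and {\rm (U)} the group $\Gamma^\Omega$ is maximal among the proper closed subgroups of $\Sym(\Omega)$.
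\end{corollary}

Both corollaries are immediate from Theorem \ref{T1}.

\begin{example}
The symplectic geometry over $\F_p$ has three reducts if $p=2$ and four if $p$ is odd. In type (O) with $q=2$, the structure $\P$ has eleven reducts. The partition with one part gives four. The partition with two parts gives six direct products and the wreath product of a symmetric group with a group of order two.
\end{example}

Section \ref{S2} collects facts about classical spaces. In Section \ref{S3} we attach a matroid to $\G$, and Section \ref{S4} treats the points which lie in no circuit. On the remaining points, the elements of $\G$ are shown to be affine in Section \ref{S5} and are identified in Section \ref{S6}. Section \ref{S7} deals with groups of collineations. Theorem \ref{T1} is deduced in Section \ref{S8}.

\section{Preliminaries on classical spaces and their groups}
\label{S2}

\subsection{Extension of isometries}
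For $c\in K$ put $X_c=\{x\neq0:Q(x)=c\}$. The notation $\spn{\cdot}$ denotes the $F$-linear span. Since $F$ is finite, a finite-dimensional subspace is a finite set.

\begin{lemma}
\label{L-Witt}
{\rm (a)} Every isometry between finite-dimensional subspaces of $V$ extends to an element of $\H$.

{\rm (b)} Every coset of a subspace of finite codimension meets each $X_c$ in an infinite set.

{\rm (c)} For $u\neq0$ and $c,d\in K$ there are infinitely many $x\in X_c$ with $x+u\in X_d$. In particular $X_c-X_c=V$.
\end{lemma}

\begin{proof}
For (a), apply Witt's theorem \cite{Taylor} in a finite-dimensional nondegenerate subspace containing both subspaces, and extend by the identity on its orthogonal complement.

For (b), let $x+U$ be the coset. The space $U\cap x^\perp$ has finite codimension, so its radical is finite dimensional and it contains arbitrarily many pairwise orthogonal hyperbolic planes. Hence $Q$ takes every value of $K$ infinitely often on it. Now use $Q(x+u)=Q(x)+Q(u)$ for $u\perp x$.

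Part (c) follows from (b) by prescribing $\beta(x,u)$.
\end{proof}

We use this lemma constantly, often without mention. By (b), we can choose a vector with a prescribed value of $Q$ and prescribed products with finitely many independent vectors, outside any given finite set. If $W$ is finite dimensional and $\H_W$ is the group of isometries fixing every vector of $W$, then the $\H_W$-orbit of $x\notin W$ is infinite and is determined by $Q(x)$ and $\beta(x,\cdot)|_W$.

\begin{lemma}
\label{L-scalar}
{\rm (a)} Let $f_1,f_2$ be additive maps from $V$ to an $F$-vector space, with $f_1$ injective and semilinear. If, for some $c\in K$, we have $f_2(x)\in Ff_1(x)$ for all $x\in X_c$, then $f_2$ is a scalar multiple of $f_1$.

{\rm (b)} Let $E$ be a subfield of $F$. An additive bijection $T$ of $V$ with $T(Ex)\subset E\,Tx$ for all $x$ is $E$-semilinear.
\end{lemma}

\begin{proof}
(a) Write $f_2(x)=\lambda(x)f_1(x)$. Given independent $x,y\in X_c$, choose a singular $w\perp x,y$ outside $\spn{x,y}$. Applying $f_2$ to $x-y=(x+w)-(y+w)$ gives $\lambda(x)=\lambda(y)$. So $\lambda$ is constant, and we conclude by Lemma \ref{L-Witt}(c).

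(b) Write $T(\lambda x)=\sigma_x(\lambda)Tx$. If $Tx,Ty$ are independent over $E$, then $\sigma_x=\sigma_{x+y}=\sigma_y$. So $\sigma_x$ does not depend on $x$, and it is then a field automorphism.
\end{proof}

By (a), the kernel of $\H\to\H^\Theta$ consists of the scalars in $\H$, for every nonempty union of orbits $\Theta$.

\subsection{Normal subgroups}

\begin{lemma}
\label{L-normal}
{\rm (a)} Every nontrivial normal subgroup of $\H^\Theta$ contains a fixed dense nonabelian subgroup of $\H^\Theta$.

{\rm (b)} In type {\rm (O)} with $q=2$, the subgroup $\H$ is maximal and not normal in $\Aff(Q)$. Every nontrivial normal subgroup of $\Aff(Q)$ meets $\H$ nontrivially.
\end{lemma}

\begin{proof}
(a) For a finite-dimensional nondegenerate subspace $U$, let $\H(U)$ be the group of isometries which are trivial on $U^\perp$. Let $L$ be the union of the derived groups of the $\H(U)$. The union of the $\H(U)$ is dense in $\H$ by the proof of Lemma \ref{L-Witt}(a). So is $L$: if $h\in\H(U)$ and $k$ exchanges $U$ with an orthogonal isometric copy, then $hkh^{-1}k^{-1}$ agrees with $h$ on $U$.

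A linear map commuting with $L$ therefore commutes with $\H$. It sends each $x$ to a vector fixed by $\H_{Fx}$, so it is a scalar. Now let $N$ be a normal subgroup of $\H$ containing a nonscalar element. Some commutator of this element with an element of $L$ is nontrivial, and it is a noncentral element of $N\cap\H(U)$ for all large $U$. In large dimension, a noncentral normal subgroup of a finite isometry group contains the derived group \cite{Taylor}. Hence $N\supset L$.

(b) The group $\Aff(Q)$ acts faithfully on $Q^{-1}(0)$. The stabilizer of $0$ is $\H$, which is transitive on $X_0$. For $b\in X_0$, the map $x\mapsto x+(\beta(x,b)+1)b$ lies in $\Aff(Q)$ and moves $0$. So the action is doubly transitive, which gives the first claim.

Let $\alpha(x)=Tx+b$ be a nontrivial element of a normal subgroup. No nontrivial translation preserves $Q$, so $Tv\neq v$ for some $v\in X_1$. Let $r\in\H$ be the reflection in $v$. Since $T$ preserves $\beta$, the fixed sets of $r$ and $\alpha r\alpha^{-1}$ are nonparallel affine hyperplanes. Their intersection contains a zero of $Q$. Thus $\alpha r\alpha^{-1}r$ is nontrivial and has a conjugate which fixes $0$.
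\end{proof}

\section{The matroid of a closed group}
\label{S3}

From now on $\G$ is a closed subgroup of $\Sym(\Omega)$ containing $\H^\Omega$. For a finite set $A\subset\Omega$, let $\G_A$ be its pointwise stabilizer and let $\cl(A)$ be the union of the finite $\G_A$-orbits. A point outside $\spn A$ has an infinite $\H_{\spn A}$-orbit, so all points of $\cl(A)$ lie in $\spn A$. Put
\[
\rho(A)=\max_{g\in\G}\dim\spn{gA},
\]
and call $A$ \emph{generic} if $\dim\spn A=\rho(A)$. Linearly independent sets are generic.

\begin{lemma}
\label{L-matroid}
{\rm (a)} The function $\rho$ is the rank function of a $\G$-invariant matroid on $\Omega$, whose closure operator is $\cl$.

{\rm (b)} If $A\subset A'$ are finite and $A$ is generic, then $gA'$ is generic for some $g\in\G_A$.
\end{lemma}

\begin{proof}
If $a\in\cl(A)$, then $ga\subset\spn{gA}$ for all $g\in\G$, so $\rho(A\cup\{a\})=\rho(A)$. Suppose that $a\notin\cl(A)$. After translating we may assume that $A$ is generic. The orbit $\G_Aa$ is infinite, so it contains a point outside $\spn A$. Hence $\rho(A\cup\{a\})=\rho(A)+1$. As $\cl$ is monotone, $\rho$ is submodular, and (a) follows. The same argument proves (b) for $A'=A\cup\{a\}$, and the general case follows by induction.
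\end{proof}

A \emph{circuit} is a minimal dependent set of this matroid. We have:
\begin{equation}
\label{span}
\text{each point of a circuit lies in the linear span of the others.}
\end{equation}
So a circuit has at least three points. The points of a generic circuit satisfy a unique linear relation up to scalars, and it involves all of them. We also recall circuit elimination \cite{Oxley}: if two distinct circuits share a point, their union contains a circuit avoiding that point.

\section{Points in no circuit and a key lemma}
\label{S4}

Let $\Delta$ be the set of points which lie in no circuit. It is $\G$-invariant, and for every finite $A$ all $\G_A$-orbits in $\Delta\setminus A$ are infinite.

\subsection{Key lemma}
The next lemma says that $\G$ cannot detect the value of $\beta(x,y)$ when $[x]\in\Delta$.

\begin{lemma}
\label{L-key}
Let $A\subset\Omega$ be finite and generic, $W=\spn A$, and $[y]\in\Omega$ with $y\notin W$. Let $\mathbf b$ be a finite tuple of points of $\cl(A\cup\{[y]\})$ with first entry $[y]$. Let $x,x'\notin W+Fy$ be $\H_W$-conjugate vectors with $[x]\in\Delta$. Then $([x],\mathbf b)$ and $([x'],\mathbf b)$ are $\G_A$-conjugate.
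\end{lemma}

\begin{proof}
Consider the orbits
\[
D=\G_A[x],\qquad E=\G_A\mathbf b,\qquad R=\G_A([x],\mathbf b)\subset D\times E.
\]
All entries of a tuple in $E$ lie in the span of $W$ and its first entry. Apart from the finitely many elements contained in $W$, the sets $D$ and $E$ are therefore finite unions of infinite $\H_W$-orbits, say $D_1,\dots,D_r$ and $E_1,\dots,E_s$. Choose $\H_W$-orbits $Y_i,Z_j\subset V\setminus W$ and equivariant finite-to-one surjections
\[
Y_i\to D_i,\quad v\mapsto[v],\qquad Z_j\to E_j,\quad z\mapsto\mathbf b_j(z),
\]
where $\mathbf b_j(z)$ has first entry $[z]$. We arrange that $x\in Y_1$ and $\mathbf b=\mathbf b_1(y)$. By Lemma \ref{L-Witt} there are sets $\Phi_{ij}\subset F$ such that, for $v\in Y_i$ and $z\in Z_j$ independent modulo $W$,
\[
([v],\mathbf b_j(z))\in R\iff\beta(v,z)\in\Phi_{ij}.
\]
Call $i$ \emph{active} if $\emptyset\neq\Phi_{ij}\neq F$ for some $j$. It suffices to show that no index is active. Suppose that one is.

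\smallskip\noindent
\textbf{Claim:} every index is active.

Declare $a,a'\in D$ equivalent if the fibres $R(a),R(a')\subset E$ differ by a finite set. This relation is $\G_A$-invariant, so all classes have the same cardinality. If $i$ is not active, then $D_i$ lies in one class, and the classes are infinite.

Now let $\emptyset\neq\Phi_{ij}\neq F$ and $v\in Y_i$, and let $v'\in Y_{i'}$ lie outside $W+Fv$. Consider the vectors $z\in Z_j$ outside $W+\spn{v,v'}$ with $\beta(v',z)=0$. Whether $\mathbf b_j(z)\in R([v'])$ is the same for all of them, while $\beta(v,z)$ takes each value infinitely often. So $[v]$ and $[v']$ are not equivalent, and the class of $[v]$ is finite. This proves the claim.

\smallskip
For a finite set $I\subset D$, let $n(I)$ be the number of subsets of $I$ which have the form $\{a\in I:(a,\mathbf c)\in R\}$ for infinitely many $\mathbf c\in E$. This number is $\G_A$-invariant.

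Choose an $m$-dimensional subspace $U$ on which $Q$ and $\beta$ vanish, orthogonal to $W+Fx$ and meeting it trivially. The set $I=\{[x+u]:u\in U\}$ consists of $q^m$ points of $D_1$. For $z\in Z_j$ outside $W+Fx+U$, the subset of $I$ given by $\mathbf b_j(z)$ depends only on $j$ and on the restriction of $\beta(\cdot,z)$ to $Fx+U$. Hence
\[
n(I)\leq s\,q^{m+1}.
\]
On the other hand $I\subset\Delta\setminus A$, so $\rho(A\cup I)=\rho(A)+q^m$. By Lemma \ref{L-matroid}(b), there is $g\in\G_A$ such that $gI$ is linearly independent modulo $W$. At least $q^m/r$ points of $gI$ lie in one $D_i$. This $i$ is active, and the products of a vector of $Z_j$ with representatives of these points can be prescribed freely. Hence
\[
n(I)=n(gI)\geq2^{q^m/r}.
\]
The two bounds are incompatible for large $m$.
\end{proof}

\subsection{Symmetric groups}

\begin{lemma}
\label{L-oneorbit}
Let $A\subset\Omega$ be finite and generic, and let $\Theta\subset\Delta$ be an $\H$-orbit. Then the points of $\Theta$ outside $\spn A$ are all $\G_A$-conjugate.
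\end{lemma}

\begin{proof}
We may assume $A\neq\emptyset$. Choose a basis $y_1,\dots,y_n$ of $\spn A$ with $[y_i]\in A$. As $\rho(A)=n$, the set $A$ lies in the closure of these $n$ points. Represent the two given points by vectors with the same value of $Q$. Join them by vectors $x_0,\dots,x_n\notin\spn A$ with that value, such that $\beta(x_{i-1},y_j)=\beta(x_i,y_j)$ for $j\neq i$. Now apply Lemma \ref{L-key} to $x_{i-1},x_i$, with the set $\{[y_j]:j\neq i\}$, the vector $y_i$, and a tuple enumerating $A$.
\end{proof}

\begin{proposition}
\label{P-free}
There is a partition of $\Delta$ into unions of $\H$-orbits $\Delta_j$, permuted by $\G$, such that $\prod_j\Sym(\Delta_j)\subset\G$.
\end{proposition}

\begin{proof}
For finite $A$, let $\pi(A)$ be the set of $\G_A$-orbits in $\Delta\setminus A$, each taken modulo finite sets. If $A$ is generic, they are represented by unions of $\H$-orbits, by Lemma \ref{L-oneorbit}. Every $A$ has a generic translate, so $|\pi(A)|\leq3$ for all $A$.

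Call $A$ \emph{full} if $|\pi(A)|$ is maximal. Enlarging $A$ refines $\pi(A)$. So supersets and translates of full sets are full, and $\pi(A)=\pi(A\cup A')=\pi(A')$ for full $A,A'$. Denote this common value by $\pi$. The group $\G$ permutes $\pi$, and $\H$ acts trivially on it.

Any finite set is disjoint from some $\H$-translate of a full set. For $a\in\Delta$, choose a full $A\not\ni a$ and let $\iota(a)\in\pi$ be the class of $\G_Aa$. Comparing two choices of $A$ with their union shows that $\iota$ is well defined. It is $\G$-equivariant, so its fibres $\Delta_j$ are $\H$-invariant and are permuted by $\G$.

Let $a,a'\in\Delta_j$ and let $A$ be a finite set avoiding both. Enlarging $A$ to a full set which avoids both, we see that $a'\in\G_Aa$. Consequently any element of $\Sym(\Delta_j)$, extended by the identity, agrees on a given finite set with an element of $\G$: move the points concerned one at a time, first to unused points of $\Delta_j$ and then to their targets. Since $\G$ is closed, it contains $\Sym(\Delta_j)$.
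\end{proof}

\section{Parallelograms and affine maps}
\label{S5}

In Sections \ref{S5} and \ref{S6} we exclude type (S) with $p=2$. That case is reduced to type (O) in Section \ref{S8}.

\subsection{Linked pairs}
Call a pair $(x,y)$ of independent vectors \emph{linked} if there is a relation
\begin{equation}
\label{linked}
x-y+z_1+\dots+z_k=0
\end{equation}
such that $[x],[y],[z_1],\dots,[z_k]$ are the distinct points of a generic circuit.

\begin{lemma}
\label{L-par}
Let $(x,y)$ be linked, and let $(x',y')$ be an $\H$-conjugate pair with $x'-y'=x-y$ and $x'\notin\spn{x,y}$. Then $[x],[y],[x'],[y']$ form a generic circuit.
\end{lemma}

\begin{proof}
Put $u=x-y$ and take a relation (\ref{linked}). Choose $z'_1,\dots,z'_{k-1}$ independent modulo $\spn{x,x',u}$, with the same values of $Q$ and the same mutual products as $z_1,\dots,z_{k-1}$, such that
\[
\beta(z'_i,x)=\beta(z'_i,x')=\beta(z_i,x),\qquad\beta(z'_i,u)=\beta(z_i,u).
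\]
Put $z'_k=-u-z'_1-\dots-z'_{k-1}$. The tuples $(x,y,z'_1,\dots,z'_k)$ and $(x',y',z'_1,\dots,z'_k)$ are $\H$-conjugate to the original one, so both give circuits. Eliminate $[z'_k]$. By (\ref{span}), the resulting circuit contains no $[z'_i]$. Any three of $x,y,x',y'$ are linearly independent, so it consists of these four points.
\end{proof}

Let $K_0$ be the set of values $Q(x)$ with $[x]\in\Omega\setminus\Delta$.

\begin{lemma}
\label{L-classes}
There is an equivalence relation $\sim$ on $K_0$, invariant under multiplication by $\nu(F^*)$, such that a pair $(x,y)$ of independent vectors is linked if and only if $Q(x)\sim Q(y)$.
\end{lemma}

\begin{proof}
Write $c\sim d$ if some linked pair $(x,y)$ has the values $c,d$. This relation is symmetric and $\nu(F^*)$-invariant. By Lemma \ref{L-matroid}(b), each $c\in K_0$ is related to some $d$.

Take such a pair, put $u=x-y$, and let $t\in F$. Choose $x'\in X_c$ outside $\spn{x,y}$ with $\beta(x',u)=\beta(x,u)$ and $\beta(x',x)=t$, and put $y'=x'-u$. By Lemma \ref{L-par}, the relation $x-y-x'+y'=0$ shows that $(x,x')$ and $(x,-y')$ are linked. As $t$ varies, $\beta(x',x)$ and $\beta(-y',x)$ take all values. So every independent pair with values $c,c$ or $c,d$ is linked.

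For transitivity, let $x,y,z$ be independent, with $(x,y)$ and $(y,z)$ linked. Choose a singular $w\perp x,y,z$ outside their span. Then $x,y,x+w,y+w$ and $y,z,y+w,z+w$ give circuits. Eliminating $[y+w]$ and using (\ref{span}), we find that $x,z,x+w,z+w$ give a circuit. So $(x,z)$ is linked.
\end{proof}

For a class $C$ of $\sim$, put $X_C=\bigcup_{c\in C}X_c$. We call $\Omega_C=\{[x]:x\in X_C\}$ a \emph{component}. Two components are equal or disjoint, and each is a union of $\H$-orbits. By Lemma \ref{L-matroid}(b), two distinct points lie in a common circuit if and only if they lie in a common component. Hence $\G$ permutes the components.

\subsection{Lifting a permutation to vectors}
Fix a class $C$ and $g\in\G$. Call two pairs $(x,y)$ and $(v,v')$ in $X_C$ \emph{parallel} if $x-y=v-v'$ and $[x],[y],[v],[v']$ are the four points of a generic circuit. In that case $(x,v)$ and $(y,v')$ are parallel too.

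Given a finite set $E\subset X_C$, call a vector $w$ \emph{far} from $E$ if it is singular, orthogonal to $E$, outside $\spn E$, and if no point $g[x+w]$ with $x\in E$ lies in the span of the points $g[y]$, $y\in E$. The last condition excludes finitely many vectors, so far vectors exist. If $x,y\in E$ are independent and $w$ is far, then $(x+w,y+w)$ is parallel to $(x,y)$ by Lemma \ref{L-par}. By Lemma \ref{L-Witt}(a), it is also parallel to every pair in $E$ which is parallel to $(x,y)$.

\begin{definition}
A \emph{lift} of $g$ is a map $\phi:X_C\to V$ with $[\phi x]=g[x]$, such that
\begin{equation}
\label{additive}
\phi x-\phi y=\phi v-\phi v'
\end{equation}
whenever $(x,y)$ and $(v,v')$ are parallel and the four images span a space of dimension three.
\end{definition}

The construction below is a variant of the classical coordinatization by the theorems of Desargues and Menelaus.

\begin{lemma}
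\label{L-lift}
A lift $\phi$ exists and is unique up to a scalar factor. It is a bijection onto $X_{C'}$ for some class $C'$, and its inverse is a lift of $g^{-1}$. Moreover, {\rm (\ref{additive})} holds for any two $\H$-conjugate independent pairs $(x,y)$, $(v,v')$ in $X_C$ with $x-y=v-v'$.
\end{lemma}

\begin{proof}
Choose vectors $\phi_0x$ spanning the points $g[x]$, and put $\Pi(x,y)=\spn{\phi_0x,\phi_0y}$. Since $g$ preserves circuits, the planes $\Pi$ of two parallel pairs have nonzero intersection.

\smallskip\noindent
\emph{Step 1.} Let $x,y\in X_C$ be independent. We show that $\Pi(x,y)$ and the planes of all pairs parallel to $(x,y)$ have exactly one common point $o(x,y)$. Take finitely many such pairs and a vector $w$ far from all the vectors involved. The plane $\Pi(x+w,y+w)$ meets $\Pi(x,y)$ and each of the chosen planes, but it meets their sum in at most one point. So these planes have a common point. As $\Pi(x,y)$ is finite, the whole family has one. It is unique because $\Pi(x+w,y+w)\neq\Pi(x,y)$.

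The images of $[x],[y],[x+w],[y+w]$ form a generic circuit. Therefore
\[
o(x,y)=[\phi_0x-\theta(x,y)\phi_0y]\qquad\text{with }\theta(x,y)\in F^*,
\]
and the pair $(\phi_0x,\theta(x,y)\phi_0y)$ is linked. Clearly $\theta(y,x)=\theta(x,y)^{-1}$.

\smallskip\noindent
\emph{Step 2.} Suppose that $\phi_0x,\phi_0y,\phi_0z$ are independent, and let $w$ be far from $\{x,y,z\}$. The points $o(x,y),o(y,z),o(x,z)$ lie in
\[
\spn{\phi_0x,\phi_0y,\phi_0z}\cap\spn{\phi_0(x+w),\phi_0(y+w),\phi_0(z+w)},
\]
which has dimension at most two. This means that
\begin{equation}
\label{cocycle}
\theta(x,z)=\theta(x,y)\theta(y,z).
\end{equation}
Fix $x_0\in X_C$ and put $\mu(x)=\theta(x_0,z)\theta(z,x)$, where $\phi_0z\notin\spn{\phi_0x_0,\phi_0x}$. By (\ref{cocycle}), the value is unchanged when $z$ is replaced by any $z'$ with $\phi_0z'\notin\spn{\phi_0x_0,\phi_0x,\phi_0z}$. So it does not depend on $z$. By (\ref{cocycle}) again, $\mu(y)=\mu(x)\theta(x,y)$ for independent $x,y$.

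Put $\phi x=\mu(x)\phi_0x$. Then $o(x,y)=[\phi x-\phi y]$ and $(\phi x,\phi y)$ is linked. In particular $\phi(X_C)\subset X_{C'}$ for a single class $C'$.

\smallskip\noindent
\emph{Step 3.} Let $(x,y)$ and $(v,v')$ be parallel, with images spanning three dimensions, and let $a_1\phi x+a_2\phi y+a_3\phi v+a_4\phi v'=0$ be the relation between the images. The point $\Pi(x,y)\cap\Pi(v,v')$ equals both $o(x,y)$ and $o(v,v')$, so $a_2=-a_1$ and $a_4=-a_3$. The parallel pairs $(x,v)$ and $(y,v')$ give $a_3=-a_1$. Thus $\phi$ is a lift.

For the last assertion of the lemma, take $w$ far from $\{x,y,v,v'\}$. By Lemma \ref{L-par}, the pair $(x+w,y+w)$ is parallel to both given pairs, and (\ref{additive}) applies twice.

\smallskip\noindent
\emph{Step 4.} Let $x\mapsto\lambda(x)\phi x$ be another lift. For independent $x,y$ and far $w$, the relation between the images of $x,y,x+w,y+w$ is unique up to scalars. So $\lambda(x)=\lambda(y)$, and $\lambda$ is constant.

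Let $\psi$ be a lift of $g^{-1}$ on $X_{C'}$. The pairs $(\phi x,\phi y)$ and $(\phi(x+w),\phi(y+w))$ are parallel, and (\ref{additive}) applies to their images under $\psi$. The same reasoning shows that $\psi\phi$ is a scalar, which we normalize to be $1$. Since $\psi$ takes its values in a single class, $\psi(X_{C'})=X_C$. By symmetry $\phi\psi$ is a scalar, and it equals $1$ because $\phi\psi\phi=\phi$.
\end{proof}

\subsection{Lifts are affine}

\begin{proposition}
\label{P-affine}
Every lift has the form $\phi x=Tx+b$, where $b\in V$ and $T$ is an additive bijection of $V$.
\end{proposition}

\begin{proof}
Fix $c\in C$. For $u\neq0$, call $t\in F$ \emph{admissible} if $\beta(x,u)=t$ implies $Q(x+u)=Q(x)$. In type (S) every $t$ is admissible. In type (O) the condition is $t=-Q(u)$, and in type (U) it is $t+\bar t=-Q(u)$. For admissible $t$ put
\[
T(u,t)=\phi(x+u)-\phi x,\qquad x\in X_c\setminus Fu,\quad\beta(x,u)=t.
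\]
This is well defined by the last assertion of Lemma \ref{L-lift}.

Let $u_1,u_2$ be independent, with admissible values $t_1,t_2$, and put $u=u_1+u_2$. Choosing $x\notin\spn{u_1,u_2}$ with $\beta(x,u_1)=t_1$ and $\beta(x+u_1,u_2)=t_2$, we get
\begin{equation}
\label{heis}
T(u_1,t_1)+T(u_2,t_2)=T\big(u,\,t_1+t_2-\beta(u_1,u_2)\big).
\end{equation}
The left side is symmetric in the two indices, and the last argument runs through all admissible values for $u$ as $t_1$ varies. So $T(u,t)$ is unchanged when $t$ is shifted by
\[
\beta(u_1,u_2)-\beta(u_2,u_1)=\beta(u_1,u)-\beta(u,u_1).
\]
For fixed $u$, the value $s=\beta(u_1,u)$ is arbitrary. The shift is $2s$ in type (S), where $p$ is odd, and $s-\bar s$ in type (U). In all types, then, $T(u,t)$ does not depend on $t$. Denote it by $T_cu$, and put $T_c0=0$.

By (\ref{heis}), $T_c$ is additive on independent pairs. Expanding $T_c(u_1+u_2+v)$ in two ways, with $v\notin\spn{u_1,u_2}$, shows that it is additive on all pairs. By construction $\phi-T_c$ is constant on $X_c$.

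Let $c,d\in C$ and $w\in X_0$. Choose $x\in X_c$ and $y\in X_d$ orthogonal to $w$, with $x,y,w$ independent. The pairs $(x,y)$ and $(x+w,y+w)$ give $T_cw=T_dw$. As $X_0-X_0=V$, all $T_c$ coincide. Thus
\[
\phi x=Tx+b_{Q(x)},\qquad\text{and likewise}\qquad\phi^{-1}y=T'y+b'_{Q(y)}.
\]

Suppose that $b_c-b_d=Tu$ with $u\neq0$, where $c=d$ is allowed. Taking $x\in X_c$ with $x+u\in X_d$ gives $\phi(x+u)=\phi x$, which is impossible. So $T$ is injective, and constants $b_c$ which are congruent modulo $TV$ are equal. The same holds for $T'$ and $b'$.

For $x\in X_C$ we have
\[
x=T'Tx+T'b_{Q(x)}+b'_{Q(\phi x)}.
\]
So $1-T'T$ takes finitely many values on $X_C-X_C=V$. Its kernel has finite index, and the intersection of the $F^*$-multiples of this kernel is a subspace of finite codimension. By Lemma \ref{L-Witt}(b) the kernel meets every $X_c$. Hence, for each $c\in C$, the vector $-T'b_c$ is one of the constants $b'_d$. These vectors all lie in $T'V$, so they are equal, and the $b_c$ are equal. By symmetry the $b'_d$ are equal, and then $T'=T^{-1}$.
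\end{proof}

\section{The action on a component}
\label{S6}

\begin{proposition}
\label{P-component}
Let $\Omega_C$ be a component and $g\in\G$.
\begin{itemize}
\item[\rm (a)] If $\Omega_C=\P$, then $g\in\PGaL(V)$.
\item[\rm (b)] Otherwise the restriction of $g$ to $\Omega_C$ is induced by a semisimilitude, or else we are in type {\rm (O)} with $q=2$, $\Omega_C=Q^{-1}(1)$, and it is induced by an element of $\Aff(Q)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\phi x=Tx+b$ be a lift, regarded as a bijection of $V$, with $\phi(X_C)=X_{C'}$. If $0\in C$, then $C$ is $\nu(F^*)$-invariant. In particular $\Omega_C=\P$ if and only if $C=K$.

(a) Here $X_{C'}=V\setminus\{b\}$, so $b=0$. Since $[Tx]=g[x]$, Lemma \ref{L-scalar}(b) applies.

(b) We are in type (O) or (U). So $Q$ is a quadratic form over the field $K$, with nondegenerate polar form $B(x,y)=Q(x+y)-Q(x)-Q(y)$.

First, $p$ does not divide $|C|$. Indeed, if $0\in C$, then $|C|$ is $1$ or $(q+1)/2$. If $0\notin C$, then $C$ consists of one or two cosets of its stabilizer in $\nu(F^*)$, and two occur only for odd $p$.

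\smallskip\noindent
\textbf{Claim:} there is an additive bijection $\tau$ of $K$ such that
\begin{equation}
\label{tau}
Q(Tx+b)=\tau(Q(x))+Q(b)\qquad\text{for all }x\in V.
\end{equation}

Fix a translation-invariant mean $\mathfrak m$ on the bounded complex functions on the abelian group $V$, and use the semidefinite inner product $\mathfrak m(f\bar f')$. Finitely supported functions and nontrivial characters have mean zero.

Call a function $f$ of modulus one a \emph{phase} if $f(x+u)=k_u\xi_u(x)f(x)$ for constants $k_u$ and characters $\xi_u$ of $V$. Call it \emph{flat} if only finitely many characters $\xi_u$ occur. The phases form a group, and the flat ones form a subgroup. A phase $f$ which is not flat has infinitely many orthonormal translates, all with mean $\mathfrak m(f)$, so $\mathfrak m(f)=0$ by Bessel's inequality. Hence phases in different cosets of the flat subgroup are orthogonal.

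Let $\chi$ be a nontrivial additive character of $K$. For $a\in K$ put
\[
f_a(x)=\chi(aQ(x)),\qquad f'_a(x)=\chi(aQ(Tx+b)).
\]
These are phases, and they are flat only for $a=0$. So each coset contains at most one $f_a$ and at most one $f'_a$. Expanding the indicator functions of $C$ and $C'$ in characters of $K$, we obtain
\[
\sum_a\alpha_af_a=\sum_a\alpha'_af'_a
\]
outside a finite set. No $\alpha_a$ vanishes, because the number of terms in a vanishing sum of $p$-th roots of unity is divisible by $p$.

By orthogonality, for each $a$ there is a unique $a'$ such that $f=f_a\overline{f'_{a'}}$ is flat, and $\alpha_af-\alpha'_{a'}$ has norm zero. By translation invariance, $f(\cdot+u)-f$ has norm zero for all $u$, and so does $k_u\xi_u-1$. This forces $\xi_u=1$ and $k_u=1$. Thus $f$ is constant, that is,
\[
\chi(aQ(x))=\chi\big(a'(Q(Tx+b)-Q(b))\big).
\]
The map $a\mapsto a'$ is additive and injective, hence bijective. The claim follows on defining $\tau$ by $\chi(a'\tau(t))=\chi(at)$ for all $a$.

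\smallskip
Polarizing (\ref{tau}) gives $B(Tx,Ty)=\tau(B(x,y))$. For $\lambda\in K^*$, the vectors $T(\lambda x)$ and $Tx$ then have the same $B$-orthogonal space, so they are proportional over $K$. By Lemma \ref{L-scalar}(b), $T$ is $\sigma$-semilinear over $K$ for some $\sigma$, and therefore $\tau(t)=\tau(1)\sigma(t)$. Now (\ref{tau}) reads
\[
Q(Tx)+B(Tx,b)=\tau(1)\,\sigma(Q(x)).
\]

In type (O) with $q>2$, replace $x$ by $\lambda x$ with $\lambda\neq0,1$. We get $B(Tx,b)=0$ for all $x$. So $b=0$ and $T$ is a semisimilitude.

In type (U), choose $\gamma\in F\setminus K$ with $\nu(\gamma)=1$. The map $x\mapsto\phi(\gamma x)$ is another lift of $g$, so $\phi(\gamma x)=\delta\phi(x)$ on $X_C$, and hence on $V$. As $\phi$ is injective, $\delta\neq1$. Thus $b=0$ and $T(\gamma x)=\delta Tx$. Since $F=K+K\gamma$, the map $T$ is $F$-semilinear by Lemma \ref{L-scalar}(b). It is a semisimilitude because a hermitian form is determined by $Q$.

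In type (O) with $q=2$, we have $\tau=\mathrm{id}$. If $C=\{0\}$, then $X_{C'}=Q^{-1}(Q(b))\setminus\{b\}$. This set is $\H$-invariant, so $b=0$ and $T\in\H$. If $C=\{1\}$, then $X_{C'}=Q^{-1}(1+Q(b))$. This set does not contain $0$, so $Q(b)=0$ and $\phi\in\Aff(Q)$.
\end{proof}

\section{Closed groups of collineations}
\label{S7}

\begin{proposition}
\label{P-linear}
Suppose that $\Omega=\P$ and $\G\subset\PGaL(V)$. Then $\M(\D)\subset\G\subset\widehat\M(\D)$, where $\D$ has a single part with mark {\rm (b)}, {\rm (c)} or {\rm (d)}.
\end{proposition}

\begin{proof}
Let $\widetilde\G$ be the group of semilinear bijections which induce elements of $\G$. For a $\sigma$-semilinear $T\in\widetilde\G$, put
\[
\beta'(x,y)=\sigma^{-1}\beta(Tx,Ty),\qquad Q'(x)=\sigma^{-1}Q(Tx).
\]
These forms have the same type as $\beta,Q$, and their isometry group $T^{-1}\H T$ lies in $\widetilde\G$.

\smallskip\noindent
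\emph{Case 1: for some $T$, the form $\beta'$ is not a multiple of $\beta$.}
By Lemma \ref{L-scalar}(a), applied to the space $(V,\beta',Q')$, there is a vector $v$ with $\beta'(\cdot,v)\notin F\beta(\cdot,v)$, and with $Q'(v)=1$ in types (O) and (U). A symplectic transvection, a reflection or a unitary quasi-reflection with centre $v$ gives an element
\[
s=1+\ell(\cdot)v\in\widetilde\G,\qquad\ell\notin F\beta(\cdot,v).
\]

Every linear form $m$ with $m(v)=\ell(v)$ is a pointwise limit of forms $\ell\circ h$ with $h\in\H_{Fv}$. Indeed, given independent $v,w_1,\dots,w_n$, we choose an isometric tuple $v,w'_1,\dots,w'_n$ with $\ell(w'_i)=m(w_i)$, one vector at a time. By Lemma \ref{L-Witt}(b), this is possible as long as $\ell$ is not of the form $\beta(\cdot,u)$ with $u$ in the span of the vectors already chosen. That condition holds at the start, and it is preserved by avoiding finitely many vectors at each step.

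Since $h^{-1}sh=1+\ell(h\,\cdot)v$ and $\G$ is closed, $\widetilde\G$ contains all the maps $1+m(\cdot)v$. Multiplying by $s^{-1}$, we get all transvections with centre $[v]$. The set of points which have this property is $\widetilde\G$-invariant. Applying these transvections, we see that together with two points it contains the line joining them. It also contains an $\H$-orbit, so it is $\P$. The transvections generate a dense subgroup of $\GL(V)$, so $\G\supset\PGL(V)$. This is mark (c).

\smallskip\noindent
\emph{Case 2: $\beta'$ is a multiple of $\beta$ for every $T$.}
If $\widetilde\G\subset\Gamma$, we have mark (b). Otherwise $Q$ is not determined by $\beta$, so we are in type (O) with $p=2$. For some $T$, after rescaling the forms, $\beta'=\beta$ and $Q'=Q+\ell^2$ with a nonzero linear form $\ell$.

Write $t_v=1+\beta(\cdot,v)v$. If $Q(v)=0$ and $\ell(v)=1$, then $t_v$ preserves $Q'$. Conjugating by $\H$, we get $t_v\in\widetilde\G$ for all $v\in X_0$. For $v,w\in X_0$ we have $t_vt_wt_v^{-1}=t_u$, where $u=t_vw$ and $Q(u)=\beta(w,v)^2$ is arbitrary. Hence $t_u\in\widetilde\G$ for all $u\neq0$. These are all the symplectic transvections, and they generate a dense subgroup of $\Sp(V,\beta)$. This is mark (d).
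\end{proof}

\section{Proof of Theorem \ref{T1}}
\label{S8}

\subsection{Existence of the marked partition}
Assume first that we are not in type (S) with $p=2$. The parts of $\D$ will be the sets $\Delta_j$ of Proposition \ref{P-free}, with mark (a), and the components $\Omega_1,\dots,\Omega_s$. If $s=0$, there is nothing more to prove. If some component is $\P$, we conclude by Propositions \ref{P-component}(a) and \ref{P-linear}. So assume that $s\geq1$ and that all components are proper subsets of $\P$.

Let $\G^1\subset\G$ consist of the elements which fix $\Delta$ pointwise and act on each $\Omega_i$ as an element of $\H$, or of $\Aff(Q)$ in the exceptional case of Proposition \ref{P-component}(b). By Propositions \ref{P-free} and \ref{P-component}, the group
\[
\G^0=\G^1\times\prod_j\Sym(\Delta_j)
\]
has finite index in $\G$, and $\G^1$ contains the diagonal image of $\H$. Let $M_i$ be the group induced by $\G^1$ on $\Omega_i$. By Lemma \ref{L-normal}(b), it is $\H^{\Omega_i}$ or $\Aff(Q)$. Give $\Omega_i$ the mark (b) or (e) accordingly. Then $\G\subset\widehat\M(\D)$. For $q>2$ this is Proposition \ref{P-component}(b), and for $q=2$ that proposition shows that $\G=\G^0$.

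Let $L_i\subset\G^1$ consist of the elements which are trivial outside $\Omega_i$. It is a closed normal subgroup of $M_i$. It remains to show that $L_i=M_i$, which is clear for $s=1$.

Let $i\neq j$. Some element of $\G^1$ does not act on $\Omega_i\cup\Omega_j$ as a single isometry. Otherwise, take $a\in\Omega_j$ and a finite set $A\subset\Omega_i$ whose span contains $a$. The orbit of $a$ under $\G^0\cap\G_A$ stays in $\spn A$, so $a\in\cl(A)$. Then some circuit meets two components, which is impossible.

Suppose that $M_j=\H^{\Omega_j}$ for all $j\neq i$. Multiplying the element just found by a diagonal one, we obtain an element which is trivial on $\Omega_j$ and nontrivial on $\Omega_i$. If $s=2$, this shows that $L_i\neq1$. If $s=3$, then $q$ is odd, and the pointwise stabilizers of the other two components induce two nontrivial normal subgroups of $\H^{\Omega_i}$. They do not commute, by Lemma \ref{L-normal}(a), so a commutator again gives $L_i\neq1$. As $L_i$ is closed, Lemma \ref{L-normal} yields first $L_i\supset\H^{\Omega_i}$ and then $L_i=M_i$.

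In the remaining case, $s=2$ and $M_j=\Aff(Q)$. The preceding paragraph gives $L_j=M_j$, and $L_i=M_i$ follows.

Finally, consider type (S) with $p=2$. Choose a quadratic form with polar form $\beta$, and apply the result for type (O) to $\Omega=\P$. The symplectic group does not preserve the partition of $\P$ into singular and nonsingular points: a transvection with singular centre fixes that centre and sends some singular point to a nonsingular one. So $\D$ has one part, with mark (a), (c) or (d). For the symplectic space these are the marks (a), (c) and (b).

\subsection{The converse and uniqueness}
The groups of Table \ref{table1} are closed. For marks (b), (c) and (d), let a permutation of $\Theta$ be a limit of permutations induced by linear maps $h_n$. As $\Theta$ spans $V$ and $F$ is finite, a subsequence of $(h_n)$ converges pointwise on $V$. The limit is linear, injective, and preserves the relevant forms. It is surjective because its image contains the points of $\Theta$. For mark (e), argue in the same way, using that $X_1$ spans $V$ affinely. Hence $\M(\D)$ is closed, and so is every group containing it with finite index.

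Each group of Table \ref{table1} is infinite and has no nontrivial proper closed normal subgroup. This is Lemma \ref{L-normal} for marks (b), (d) and (e), and it is standard for (a) and (c). Therefore $\M(\D)$ is the smallest closed normal subgroup of finite index in $\G$. Its direct factors are its minimal nontrivial closed normal subgroups, and their supports are the parts of $\D$. Different marks give different groups on a part, so $\G$ determines $\D$. \qed

\end{document}
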